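\documentclass[11pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathfrak A}
\newcommand{\one}{\mathbf 1}
\newcommand{\pr}{\mathsf p}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\dideal}{\mathfrak d_{p,q}^{\,r}}

\title[Absolutely summing operators on convex domains]
{Absolutely summing operators on Bergman spaces over arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dong and Xu proved that, on a smooth convex domain of finite type, a Carleson embedding $A^p\to L^q(\mu)$ is absolutely $r$-summing exactly when an associated diagonal operator is. We remove both smoothness and finite type. The criterion holds on every bounded convex domain in $\C^n$ for $1\le p\le2$, and for $2<p\le4$ when $r\ge\min\{q,2\}$. The exponent $4$ is optimal: for each $p>4$ the criterion with $r=2$ fails on a smoothly bounded convex domain. The criterion holds for all exponents on all bounded convex domains in $\C^n$ if and only if $n\le2$. When $p\le2$, or $n\le2$, or the domain has finite type, it holds for every quasi-Banach operator ideal. We also obtain a big Hankel criterion, with a quotient version at $q=1$.
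\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and the problem}

Let $1\le r<\infty$. An operator $T:X\to Y$ between Banach spaces belongs to the class $\Pi_r$ of absolutely $r$-summing operators if
\[
 \sum_k\|Tx_k\|^r\le C^r\sup_{\|x^*\|\le1}\sum_k|x^*(x_k)|^r
\]
for all finite families $(x_k)$. The best constant is $\pi_r(T)$; see \cite{DJT}.

Throughout, $\Omega\subset\C^n$ is a bounded convex domain. We say that it has \emph{finite type} if its boundary is $C^\infty$ and of finite D'Angelo type. This is assumed only where stated. Write $v$ or $|\cdot|$ for volume, and put $A^p=L^p(\Omega,v)\cap\Hol(\Omega)$. For a positive locally finite Borel measure $\mu$, let $J_\mu:A^p\to L^q(\mu)$ be the inclusion. For a sequence $b$, let $D_b:\ell^p\to\ell^q$ be the diagonal operator. The space $\dideal$ consists of the sequences with $\pi_r(D_b)<\infty$. It was computed by Garling \cite{Ga} and, in the remaining range, by Fan, He, Wang, and Zeng \cite{FHWZ}.

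Absolutely summing Carleson embeddings were characterized on Hardy spaces in \cite{LRP}, on Bergman spaces of the disc in \cite{HJLL}, and on the ball in \cite{FHWZ}. The closest earlier work is that of Dong and Xu \cite{DX}. For $\Omega$ of finite type and $1<p<\infty$, they show that $\pi_r(J_\mu)\asymp\pi_r(D_\beta)$, where $\beta$ lists normalized local masses of $\mu$. They prove a Hankel analogue for $q>1$.

Less is known without finite type. For $p=q=2$, boundedness and compactness on convex domains are characterized in \cite{Th} for embeddings and in \cite{Zi} for Hankel operators. For $q<p$, even the boundedness criteria of \cite{LLW} on $\C$-convex domains and of \cite{NS} on tubes over symmetric cones assume kernel estimates or a bounded Bergman projection. On such tubes the projection is unbounded for large $p$ \cite{BBGR}.

The natural question is whether the diagonal criterion needs any hypothesis beyond convexity. We show that the answer depends on $p$ and $n$.

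\subsection{Main results}

For $a\in\Omega$, put
\[
 B_a=\{\zeta\in\C^n:a+\lambda\zeta\in\Omega\text{ whenever }|\lambda|\le1\},\qquad
 V(a)=|B_a|,\qquad Q_s(a)=a+sB_a .
\]
Fix a maximal sequence $(a_j)$ for which the sets $Q_{1/80}(a_j)$ are disjoint, and call it the lattice. Set
\[
 Q_j=Q_{1/2}(a_j),\qquad V_j=V(a_j),\qquad
 \beta_j(\mu)=\mu(Q_j)^{1/q}V_j^{-1/p}.
\]
On a domain of finite type, $B_a$ is comparable to the McNeal polydisc at $a$. Hence $\beta(\mu)$ is then the sequence of \cite{DX}, up to a change of lattice that does not affect the criterion. The ideal norm of a map is $+\infty$ if the map is not defined on the whole space or is not in the ideal.

\begin{theorem}\label{thm:main}
Let $\Omega$ be any bounded convex domain, $1\le p\le4$, and $1\le q,r<\infty$. If $p>2$, assume that $r\ge\min\{q,2\}$. Then, for every $\mu$,
\begin{equation}\label{eq:criterion}
 J_\mu\in\Pi_r(A^p,L^q(\mu))\quad\Longleftrightarrow\quad\beta(\mu)\in\dideal ,
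\end{equation}
and $\pi_r(J_\mu)\asymp\pi_r(D_{\beta(\mu)})$. The constants depend only on $n,p,q,r$.
\end{theorem}

The bound $p\le4$ cannot be raised, even for smooth domains.

\begin{theorem}\label{thm:sharp}
For each $n\ge3$ there is a bounded convex domain in $\C^n$ with $C^\infty$ boundary on which the implication ``$\Rightarrow$'' in \eqref{eq:criterion} fails in the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $p>4+\frac8{n-2}$, $r=2$, and $1\le q<\infty$ is arbitrary;
\item $p>3+\frac4{n-2}$, $r=p'=p/(p-1)$, and $q$ is sufficiently large.
\end{enumerate}
\end{theorem}

Thus, for each fixed $q$, the $2$-summing criterion holds on all bounded convex domains in all dimensions \emph{if and only if} $p\le4$. Part (ii) shows that the restriction on $r$ in Theorem~\ref{thm:main} cannot be dropped when $p>3$.

In several cases the particular ideal plays no role.

\begin{theorem}\label{thm:ideals}
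Let $1\le p,q<\infty$. Assume that $p\le2$, or that $n\le2$, or that $\Omega$ has finite type. Then for every quasi-Banach operator ideal $\A$ and every $\mu$,
\[
 J_\mu\in\A\quad\Longleftrightarrow\quad D_{\beta(\mu)}\in\A,
 \qquad \|J_\mu\|_\A\asymp\|D_{\beta(\mu)}\|_\A .
\]
The constants depend only on $n,p,q,\A$ and, in the third case, on $\Omega$.
\end{theorem}

The third case contains \cite[Theorem~1.1]{DX}. It adds the endpoint $p=1$ and, for example, the nuclear and approximation ideals. By Theorems~\ref{thm:sharp} and~\ref{thm:ideals}, \eqref{eq:criterion} holds for all exponents on all bounded convex domains in $\C^n$ \emph{if and only if} $n\le2$.

The Bergman projection $P$ need not be bounded on $L^q$, so we define Hankel operators without it. Give $(L^q+\Hol(\Omega))/\Hol(\Omega)\cong L^q/A^q$ the norm $\|[u]\|=\inf_h\|u-h\|_q$, with $h\in\Hol(\Omega)$. For $f\in L^q_{\rm loc}(\Omega)$, put
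\[
 \mathcal H_fg=[fg],\qquad
 G_j(f)=V_j^{-1/p}\inf_{h\in\Hol(Q_j)}\|f-h\|_{L^q(Q_j)} .
\]

\begin{theorem}\label{thm:hankel}
Let $1\le r<\infty$, and let $\Omega,p,q,r$ satisfy the hypotheses of Theorem~\ref{thm:main} or of Theorem~\ref{thm:ideals}. Assume that $q\le2$ or that $\Omega$ has finite type. Then
\[
 \pi_r(\mathcal H_f:A^p\to L^q/A^q)\asymp\pi_r(D_{G(f)}),\qquad f\in L^q_{\rm loc}(\Omega).
\]
If $P$ is bounded on $L^q$, the same holds for the big Hankel operator $H_fg=(I-P)(fg)$, whenever it is densely defined.
\end{theorem}

The last statement applies with $q=2$ on every bounded convex domain. On domains of finite type, the theorem extends \cite[Theorem~1.2]{DX} to $p=1$ and, in quotient form, to $q=1$.

Three questions are not settled here. We do not know whether \eqref{eq:criterion} holds in all dimensions when $2<p\le3$ and $r<\min\{q,2\}$. We do not find the exact thresholds in a fixed dimension $n\ge3$, although the proof extends both ranges in Theorem~\ref{thm:main} slightly, by an amount depending on $n$. Finally, we do not characterize the operator $(I-P)(f\,\cdot)$ itself as a map into $L^1$.

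\subsection{Applications and method}

For $2\le p\le4$ and $r\ge q$, Theorem~\ref{thm:main} and \eqref{eq:garling} below give
\[
 \pi_r(J_\mu)^q\asymp\int_\Omega V(z)^{-q/p}\,d\mu(z).
\]
For a holomorphic self-map $\varphi$ and $u\in A^q$, the operator $g\mapsto u\,(g\circ\varphi)$ has the same summing norms as $J_\mu$ with $\mu=\varphi_*(|u|^qv)$. Hence the criteria for weighted composition operators in \cite{DX} extend to the same domains and exponents as \eqref{eq:criterion}.

The sufficiency in \eqref{eq:criterion} is a local Taylor expansion, as in \cite{DX}, and holds for all exponents. The difficulty is necessity. In place of kernel estimates we prove a Hardy-type inequality on $L^2$ that is valid on every convex domain (Theorem~\ref{thm:hardy}). It gives linear interpolation on sparse lattices for $p\le2$. For $2<p\le4$ it gives only a square function estimate. We turn that estimate into an operator $\ell^2\to A^p$ by discarding a small proportion of the dimensions.

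Section~\ref{sec:geometry} collects the geometry, and Section~\ref{sec:hardy} proves the Hardy-type inequality. Sections~\ref{sec:carleson} and~\ref{sec:hankel} treat embeddings and Hankel operators. Section~\ref{sec:model} contains the counterexample.

\section{Geometry and operator ideals}\label{sec:geometry}

The letters $C,c$ and the symbols $\lesssim,\asymp$ refer to positive constants that depend only on the dimension and the exponents, unless stated otherwise. The Euclidean unit ball is $\B$.

\subsection{Macbeath regions}

For a convex open set $D\subset\R^d$ and $x\in D$, the Macbeath region is $M_x=(D-x)\cap(x-D)$. Write $\|\cdot\|_x$ for its gauge. In $\Omega$, write $|\cdot|_a$ for the gauge of $B_a$. Then $|\zeta|_a=\max_\theta\|e^{i\theta}\zeta\|_a$. Since every unimodular number is a real combination of $1$ and $e^{i\theta}$,
\begin{equation}\label{eq:two-angles}
 |\zeta|_a\lesssim\theta^{-1}\bigl(\|\zeta\|_a+\|e^{i\theta}\zeta\|_a\bigr),\qquad 0<\theta\le\pi/2.
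\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $B_{(1-t)a+tb}\supset(1-t)B_a+tB_b$ for $0\le t\le1$. The same holds for $M$.
\item If $\|z-a\|_a\le s$, then $B_z\subset(1+s)B_a$. If also $s<1$, then $(1-s)B_a\subset B_z$. The same holds for $M$.
\item If $K\subset\Lambda K'$ are symmetric convex bodies in $\R^d$, then $K'\subset C\Lambda^{d-1}(|K'|/|K|)K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is convexity. It remains true for $b\in\partial\Omega$ and $t<1$, with $B_b=\{0\}$. The points $b_\pm=a\pm(z-a)/s$ lie in $\overline\Omega$, and $a=(z+sb_-)/(1+s)$, $z=(1-s)a+sb_+$. This gives (ii). Part (iii) is clear for ellipsoids and follows in general from John's theorem.
\end{proof}

By (ii) and maximality, the sets $Q_{1/20}(a_j)$ cover $\Omega$.

The John ellipsoid of $B_a$ is circular. We write it as $L_a\B$, with $L_a$ a complex upper triangular matrix with positive diagonal. Thus $L_a\B\subset B_a\subset\sqrt{2n}\,L_a\B$. Put
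\[
 g_a=\begin{pmatrix}L_a&a\\0&1\end{pmatrix},\qquad
 \Delta(a,z)=\max\{\|g_a^{-1}g_z\|,\|g_z^{-1}g_a\|\},\qquad
 w(z,a)=\frac{V(a)}{V(z)} .
\]
Then $\log\Delta$ is a pseudometric. Directly from the definition,
\begin{equation}\label{eq:Delta-lower}
 |z-a|_a\lesssim\Delta(a,z),\qquad B_z\subset C\Delta(a,z)B_a .
\end{equation}
Conversely, let $\Lambda=1+|z-a|_a$ and $X=L_a^{-1}L_z$. Lemma~\ref{lem:basic} gives $\|X\|\lesssim\Lambda$ and $w\ge\Lambda^{-2n}$. Since $|\det X|^{-2}\asymp w$, we have $\|X^{-1}\|\lesssim\Lambda^{n-1}w^{1/2}$. Therefore
\begin{equation}\label{eq:Delta-upper}
 \Delta(a,z)\lesssim(1+|z-a|_a)^{n+1}w(z,a)^{1/2}.
\end{equation}
If $\Delta(a,z)\le R$, then $Q_1(a)\subset z+CRB_z$ and $V(a)\gtrsim R^{-2n}V(z)$. Hence
\begin{equation}\label{eq:growth}
 \int_{\{a:\,\Delta(a,z)\le R\}}\frac{dv(a)}{V(a)}\lesssim R^{4n},\qquad
 \#\{j:\Delta(a_j,z)\le R\}\lesssim R^{4n}.
\end{equation}
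On $Q_j^*=Q_{7/8}(a_j)$ we have $\Delta(a_j,\cdot)\lesssim1$, so these sets have bounded overlap. The submean inequality on balanced sets gives
\begin{equation}\label{eq:submean}
 V_j\sup_{Q_{3/4}(a_j)}|g|^p\lesssim\int_{Q_j^*}|g|^p\,dv,\qquad g\in\Hol(Q_j^*).
\end{equation}

\begin{lemma}\label{lem:clusters}
For $R\ge2$, there is a countable Borel partition of $\Omega$ such that $\Delta\le CR^{3n+1}$ on each piece, and each set $\{a:\Delta(a,z)\le R\}$ meets at most $C$ pieces.
\end{lemma}

This reflects the finite Assouad--Nagata dimension of connected Lie groups \cite{HP}. We give a direct proof.

\begin{proof}
Write $g_a=d_ax_ad_a'$. Here $x_a$ is unipotent upper triangular, and $d_a,d_a'$ are diagonal with entries in $R^{\mathbb Z}$ and $[1,R)$, respectively. On the unipotent group put $[x]=\max_{i<k}|x_{ik}|^{1/(k-i)}$. This is a homogeneous quasi-norm, so $[x^{-1}y]$ is a doubling quasi-distance. Also $[x]\le\|x\|\lesssim(1+[x])^n$.

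Partition the group into Borel sets contained in balls of radius $CR^3$ about the points of a maximal $R^3$-separated set. Partition $\Omega$ according to the value of $d_a$ and the set containing $x_a$. If $d_a=d_b$, then $g_a^{-1}g_b=d_a'^{-1}x_a^{-1}x_bd_b'$. This proves the bound on each piece. On $\{a:\Delta(a,z)\le R\}$, the matrix $d_a$ takes at most $3^n$ values. Two points of this set with the same value satisfy $[x_a^{-1}x_b]\le R^3$. Doubling finishes the proof.
\end{proof}

\subsection{Barriers and peak functions}

We use the universal barrier of Nesterov and Nemirovskii \cite[Theorems~2.1.1 and~2.5.1, Proposition~2.3.2]{NN}. Every bounded convex open set $D\subset\R^d$ carries a smooth convex function $\phi$ such that, with $\nu=\nu(d)$,
\begin{equation}\label{eq:barrier}
 \phi'(x)(y-x)\le\nu,\qquad
 \|\zeta\|_x^2\le\phi''(x)[\zeta,\zeta]\le\nu\|\zeta\|_x^2
 \qquad(x,y\in D,\ \zeta\in\R^d).
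\end{equation}
The first inequality implies $|\phi'(x)\zeta|\le\nu\|\zeta\|_x$.

Peak functions come from supporting half-spaces, as in \cite{NP}. Consider the compact set of complex linear forms $\xi$ with $\operatorname{Re}\xi(z-a_j)\ge-1$ on $\Omega$. The maximum of $|\xi(\zeta)|$ over this set is $|\zeta|_{a_j}$. Choose $\xi_1,\dots,\xi_n$ in the set with $|\det(\xi_1,\dots,\xi_n)|$ maximal. Cramer's rule gives $|\zeta|_{a_j}\le\sum_k|\xi_k(\zeta)|$. For an integer $N>2n$, define
\[
 e_j(z)=\prod_{k=1}^n\Bigl(1+\frac{\xi_k(z-a_j)}{20nN}\Bigr)^{-N}.
\]
Each base has real part at least $1/2$ on $\Omega$. Hence $e_j\in\Hol(\Omega)$, and
\begin{equation}\label{eq:peak}
 |e_j(z)|\le C_N(1+|z-a_j|_{a_j})^{-N}\quad\text{on }\Omega,\qquad
 |e_j-1|\le\tfrac18\quad\text{on }Q_j .
\end{equation}

\subsection{Operator ideals}

A quasi-Banach operator ideal has an equivalent quasi-norm of which some positive power is subadditive \cite{Pi80}. Thus a series of operators whose quasi-norms decay geometrically converges in the ideal.

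From Garling's classification \cite[Theorem~9]{Ga}, tabulated in \cite[Proposition~3.7]{DX}, we need two cases. For $2\le p<\infty$, with equivalent norms,
\begin{equation}\label{eq:garling}
 \dideal=\ell^{\min\{q,r\}}\quad\text{if }r\ge\min\{q,2\},\qquad\qquad
 \dideal=\ell^{p'}\quad\text{if }r=p'<q .
\end{equation}
We also use that the diagonal part of a finite matrix from $\ell^2$ to $\ell^q$ has $r$-summing norm at most that of the matrix. This follows by averaging over changes of sign.

\section{A Hardy-type inequality}\label{sec:hardy}

For a nonnegative kernel $k(z,a)$, let $\|k\|_t$ be the norm of $g\mapsto\int k(\cdot,a)g(a)\,dv(a)$ on $L^t$. Write $k\circ k'$ for the composition of kernels. For $\lambda\ge1$, put
\[
 k_\lambda(z,a)=V(a)^{-1}\one_{\{|z-a|_a\le\lambda\}},\qquad z,a\in\Omega .
\]
On its support, $w\ge(2\lambda)^{-2n}$. We say that $\Omega$ has property $(\mathrm H_t)$ if there are $\gamma,C>0$ with
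\[
 \|k_\lambda w^\gamma\|_t\le C\lambda^C\qquad(\lambda\ge1).
\]

\begin{theorem}\label{thm:hardy}
There are $t_n\in(2,\infty]$, with $t_1=t_2=\infty$, such that every bounded convex domain in $\C^n$ has property $(\mathrm H_t)$ for $1\le t<t_n$. The constants depend only on $n$ and $t$. A domain of finite type has property $(\mathrm H_t)$ for all $1\le t<\infty$.
\end{theorem}

If $1/t=(1-\theta)/t_0+\theta/t_1'$ and $\gamma=(1-\theta)\gamma_0+\theta\gamma_1$, then H\"older's inequality gives
\begin{equation}\label{eq:interp}
 \|k_\lambda w^\gamma\|_t\le\|k_\lambda w^{\gamma_0}\|_{t_0}^{1-\theta}\|k_\lambda w^{\gamma_1}\|_{t_1'}^{\theta}.
\end{equation}
Here $t_0,t_1'\in[1,\infty]$ are arbitrary exponents. It therefore suffices to work on $L^1$, $L^2$, and $L^\infty$.

\subsection{The endpoints}

\begin{lemma}\label{lem:endpoints}
We have $\|k_\lambda w^{1/(4n)}\|_1+\|k_\lambda w^{-3n}\|_\infty\lesssim\lambda^C$. If $n\le2$, or if $\Omega$ has finite type, then $\|k_\lambda w^{-\varepsilon}\|_\infty\le C_\varepsilon\lambda^C$ for $0<\varepsilon\le1$. In the last case the constants may depend on $\Omega$.
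\end{lemma}

\begin{proof}
The set $G=\Omega\cap(a+\lambda\overline{B_a})$ is convex. If $z=a+s(b-a)$ with $b\in\partial G$, then $V(z)\ge(1-s)^{2n}V(a)$. Polar coordinates about $a$ give $\int_Gw^{1/(4n)}dv\lesssim|G|\le\lambda^{2n}V(a)$. This is the $L^1$ bound. By \eqref{eq:Delta-upper}, $w^{-3n}\lesssim\lambda^C\Delta^{-6n}$ on the support of $k_\lambda$. The first $L^\infty$ bound now follows from \eqref{eq:growth}.

Let $n\le2$. Fix $z$ and normalize so that $z=0$ and $L_0=I$. Consider the points $a$ with $|a|_a\le\lambda$. Let $\rho_1\ge\rho_2$ be the largest and smallest singular values of $L_a$. Then $\rho_2\gtrsim1/\lambda$ and $w\asymp V(a)\asymp(\rho_1\rho_2)^n$. Put $\theta=1/(2\lambda)$, so that $e^{i\theta}a\in a+\frac12\overline{B_a}$. With the barrier of $\Omega$, define the convex function
\[
 F(a)=\phi(a)+\phi(e^{i\theta}a)\qquad\text{on }\Omega\cap e^{-i\theta}\Omega .
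\]
At the points under consideration, \eqref{eq:barrier} and \eqref{eq:two-angles} give
\[
 |F'(a)\zeta|\lesssim|\zeta|_a,\qquad F''(a)[\zeta,\zeta]\gtrsim\lambda^{-2}|\zeta|_a^2 .
\]
Let $E$ be the set of those points where $\rho_1,\rho_2$ lie in given dyadic intervals $[r_1,2r_1)$ and $[r_2,2r_2)$. We use Minty's device: the map $a\mapsto a+r_1r_2\nabla F(a)$ is injective because $F$ is convex. It sends $E$ into the ball of radius $C\lambda r_1$. On $E$, its Jacobian is at least
\[
 c\lambda^{-4n}(r_1/r_2)^2\asymp\lambda^{-4n}r_1^{2n}/V(a).
\]
The last comparison uses $n\le2$. Hence $\int_Edv(a)/V(a)\lesssim\lambda^{6n}$. Multiply by $(r_1r_2)^{-n\varepsilon}$ and sum over dyadic $r_1,r_2\gtrsim1/\lambda$.

Now let $\Omega$ have type at most $m$, and let $\delta_\Omega$ be the boundary distance. We use the following properties of the McNeal polydiscs $\mathcal P(a,\eta)$, valid near the boundary for small scales \cite{McN}; see also \cite[Section~2.1]{DX}. The set $\mathcal P(a,\delta_\Omega(a))-a$ is comparable to $B_a$. Replacing $\eta$ by $s\eta$, $s\ge1$, enlarges $\mathcal P(a,\eta)-a$ by a factor between $cs^{1/m}$ and $Cs$. If $z\in\mathcal P(a,\eta)$, then $\mathcal P(a,\eta)\subset\mathcal P(z,C\eta)$ and $\mathcal P(z,\eta)\subset\mathcal P(a,C\eta)$.

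The points with $\delta_\Omega(a)\ge c\lambda^{-m}$ contribute at most $C\lambda^C$, since $V(a)\gtrsim\delta_\Omega(a)^{2n}$. Consider the other points $a$ with $|z-a|_a\le\lambda$ and $\eta\le\delta_\Omega(a)<2\eta$. They lie in $\mathcal P(z,C\lambda^m\eta)$, whose volume is at most $C\lambda^CV(a)$. So the integral of $k_\lambda(z,\cdot)$ over them is at most $C\lambda^C$. Since $\delta_\Omega(a)$ is the inradius of $B_a$, Lemma~\ref{lem:basic}(ii) and (iii) give
\[
 \delta_\Omega(z)\le2\lambda\delta_\Omega(a),\qquad w\gtrsim\lambda^{-C}\delta_\Omega(a)/\delta_\Omega(z).
\]
Sum over dyadic $\eta$.
\end{proof}

\subsection{Real convex sets}

The next proof combines a Fej\'er--Riesz type bound for the Laplace transform with a self-improvement argument in the manner of Gehring's lemma.

\begin{lemma}\label{lem:real}
Let $D\subset\R^d$ be bounded, convex, and open, and put $m(x)=|M_x|$. There is $\gamma=\gamma(d)>0$ such that the kernel
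\[
 m(x)^{-1}\one_{\{\|y-x\|_x\le\lambda\}}\bigl(m(x)/m(y)\bigr)^\gamma
\]
has norm at most $C_d\lambda^d$ on $L^2(D)$, for every $\lambda\ge1$.
\end{lemma}

\begin{proof}
We first prove the bound $C\lambda^{d/2}$ for $\gamma=0$. Let $H(\xi)=\sup_{y\in D}\xi\cdot y$. The map $\xi(x)=\nabla\phi(x)/\lambda$ is injective, and its Jacobian is comparable to $\lambda^{-d}m(x)^{-2}$. By \eqref{eq:barrier}, $H(\xi(x))-\xi(x)\cdot y\le2\nu$ when $\|y-x\|_x\le\lambda$. Given a compactly supported $g\ge0$ in $L^2(D)$, put $G(\xi(x))=g(x)m(x)$. Then $\|G\|_2\asymp\lambda^{-d/2}\|g\|_2$, and
\[
 \int_{\{x:\,\|y-x\|_x\le\lambda\}}\frac{g(x)}{m(x)}\,dx
 \lesssim\lambda^d\int e^{-(H(\xi)-\xi\cdot y)}G(\xi)\,d\xi .
\]
Choose a Schwartz function $\psi$ that equals $e^{-s}$ for $s\ge0$ and has vanishing moments up to order $d$. Write $\psi(s)=\int\widehat\psi(\tau)e^{i\tau s}d\tau$. Since $H(\xi)-\xi\cdot y\ge0$ for $y\in D$, the last integral equals
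\[
 \int_\R\widehat\psi(\tau)\Bigl(\int e^{-i\tau y\cdot\xi}e^{i\tau H(\xi)}G(\xi)\,d\xi\Bigr)d\tau .
\]
By Plancherel, its $L^2$ norm is at most $C\|G\|_2\int|\widehat\psi(\tau)||\tau|^{-d/2}d\tau\lesssim\|G\|_2$. This proves the claim. In particular,
\[
 h(y,x)=m(x)^{-1}(1+\|y-x\|_x)^{-d}
\]
satisfies $\|h\|_2\lesssim1$.

For $0<\gamma\le1$ and $A\ge1$, put $h_\gamma=h\cdot\min\{m(x)/m(y),A\}^\gamma$. Then $\|h_\gamma\|_2<\infty$. We claim that
\begin{equation}\label{eq:gehring}
 h_\gamma\le Ch+C\gamma\,h\circ h_\gamma ,
\end{equation}
with $C$ independent of $\gamma$ and $A$. Fix $x,y$ and put $\Theta=4^d$. Let $I$ be the largest integer with $\Theta^I\le\min\{m(x)/m(y),A\}$. We may assume $I\ge1$. For $1\le i\le I$, choose $x_i\in[x,y]$ with $m(x_i)=\Theta^{-i}m(x)$.

By Brunn--Minkowski, $m^{1/d}$ is concave. Thus $m\le m(x_i)$ on $[x_i,y]$. The Macbeath region at $(x_i+y)/2$ contains $\frac12M_{x_i}$ and the vector $(y-x_i)/2$. Lemma~\ref{lem:basic}(iii) therefore gives $\|y-x_i\|_{x_i}\lesssim1$.

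The sets $x_i+\frac12M_{x_i}$ are disjoint, because $m/m(x_i)$ lies in $[2^{-d},(3/2)^d]$ on the $i$th one. For $u$ in that set, $\|y-u\|_u\lesssim1$ and $\|u-x\|_x\lesssim1+\|y-x\|_x$. Hence
\[
 (h\circ h_\gamma)(y,x)\gtrsim h(y,x)\sum_{i=1}^I\Theta^{i\gamma}.
\]
Since $\Theta^{(I+1)\gamma}=\Theta^\gamma+(\Theta^\gamma-1)\sum_{i=1}^I\Theta^{i\gamma}$, we obtain \eqref{eq:gehring}. For small $\gamma$, it gives $\|h_\gamma\|_2\lesssim1$. Let $A\to\infty$.
\end{proof}

\subsection{Passage to complex cells}

The region $M_a$ can be much longer than $B_a$. We apply Lemma~\ref{lem:real} across the long directions, at scales where they are well separated from the short ones.

Let $\tau_1(a)\le\dots\le\tau_{2n}(a)$ be the real semi-axes of the John ellipsoid of $L_a^{-1}M_a$. They are continuous in $a$. By Lemma~\ref{lem:basic} and the min-max principle, they change by at most a factor $C_1=C_1(n)$ on $Q_{1/2}(a)$.

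\begin{lemma}\label{lem:step}
There are $A,\Lambda_*,\gamma_1>0$, depending only on $n$, with the following property. Let $R\ge\Lambda\ge\Lambda_*$. Let $X(\Lambda,R)$ be the set of $a\in\Omega$ for which no $\tau_i(a)$ lies in $(\Lambda,R^A)$. Then the kernel
\[
 s_{\Lambda,R}(z,a)=k_\Lambda(z,a)\,\one_{X(\Lambda,R)}(a)\,\one_{\{3^{-2n}R\le w(z,a)\le3^{2n}R\}}
\]
satisfies $\|s_{\Lambda,R}\|_2\lesssim\Lambda^CR^{-\gamma_1}$.
\end{lemma}

\begin{proof}
For $a\in X=X(\Lambda,R)$, let $T_a$ be the image under $L_a$ of the real span of the axes of length at least $R^A$. Then
\begin{equation}\label{eq:gap}
 M_a\subset C\Lambda B_a+T_a,\qquad
 \|\zeta\|_a\lesssim R^{-A}|\zeta|_a\quad(\zeta\in T_a).
\end{equation}
On the support of the kernel, $\Delta\le R^{n+3}$ by \eqref{eq:Delta-upper}. Apply Lemma~\ref{lem:clusters} with parameter $R^{n+3}$. Each $z$ interacts with boundedly many pieces. So we may restrict $a$ to one piece $E$.

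Fix $b\in E\cap X$. The operator norm is affinely invariant, so we may assume $b=0$ and $L_b=I$. Let $u$ denote either point of a pair $(z,a)$ in the restricted support. By \eqref{eq:Delta-lower} and Lemma~\ref{lem:basic}, there is $\omega=R^{C_2}$, with $C_2=C_2(n)\ge1$ independent of $A$, such that
\[
 |u|\le\omega,\qquad \omega^{-1}\B\subset B_u\subset\omega\B,\qquad
 \omega^{-1}M_b\subset M_u\subset\omega M_b .
\]
Take $A=10C_2$. Take $\Lambda_*$ so large that the constants below are smaller than $\omega$. Put $T=T_b$, and let $\pr$ be the real orthogonal projection onto $T^\perp$. This space is nonzero, since otherwise $M_b$, and hence $B_b$, would contain $cR^A\B$. By \eqref{eq:gap} at $b$,
\begin{equation}\label{eq:flat}
 \|\zeta\|_u\le\omega^{-8}|\zeta|\quad(\zeta\in T),\qquad
 |\pr\zeta|\le\omega^3\|\zeta\|_u\quad(\zeta\in\C^n).
\end{equation}
In particular, $\|u-\pr u\|_u\le\omega^{-7}$. Thus $\pr u\in\Omega$, and the bodies $B$ and $M$ at $u$ and at $\pr u$ agree within a factor $2$.

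Let $D=\Omega\cap T^\perp$, $x=\pr a$, and $y=\pr z$. The Macbeath region of $D$ at $x$ is $M_x\cap T^\perp$. Let $m(x)$ be its volume in $T^\perp$. We prove three estimates:
\begin{equation}\label{eq:three}
 \|y-x\|_x\le4\Lambda,\qquad
 m(x)\lesssim\Lambda^{2n}|\pr B_x|,\qquad
 m(x)/m(y)\gtrsim\Lambda^{-2n}R^{1/(2n)} .
\end{equation}

For $\zeta\in\overline{B_a}$, \eqref{eq:flat} gives $\|\pr\zeta\|_a\le1+\omega^{-7}\le2$. This proves the first estimate.

For the second, let $\zeta\in M_a\cap T^\perp$. Write $\zeta=\zeta'+\zeta''$ with $\zeta'\in C\Lambda B_a$ and $\zeta''\in T_a$. Both $|\zeta|$ and $|\zeta'|$ are at most $\omega^3$, so $|\zeta''|_a\le2\omega^4$. By \eqref{eq:gap}, $\|\zeta''\|_a\le\omega^{-5}$. By \eqref{eq:flat}, $|\pr\zeta''|\le\omega^{-2}$, and hence $\pr\zeta''\in\pr B_a$. Therefore $\zeta=\pr\zeta'+\pr\zeta''\in C\Lambda\,\pr B_a$.

For the third, put $\theta=m(x)/m(y)$. Since $M_y\subset5\Lambda M_x$, we have $\Lambda^{2n}\theta\gtrsim1$. Lemma~\ref{lem:basic}(iii), applied in $T^\perp$, gives $\|x-y\|_y\lesssim\Lambda^{2n}\theta$. Then $B_x\subset C\Lambda^{2n}\theta B_y$ by Lemma~\ref{lem:basic}(ii). Thus $R\asymp V(x)/V(y)\lesssim(\Lambda^{2n}\theta)^{2n}$.

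The restricted kernel vanishes unless $(y,x)$ satisfies \eqref{eq:three}. It is at most $C|B_x|^{-1}\one_{\{z-a\in2\Lambda\overline{B_x}\}}$. For fixed $x,y$, this is a convolution kernel on $T$. Among parallel sections of a symmetric convex body, the central one is largest. Also $|B_x\cap T|\,|\pr B_x|\lesssim|B_x|$. So the convolution kernel has $L^1$ norm at most
\[
 C\Lambda^{2n}|B_x\cap T|/|B_x|\lesssim\Lambda^{2n}/|\pr B_x|\lesssim\Lambda^{4n}/m(x).
\]
Apply Young's inequality on $T$, Minkowski's inequality, and Lemma~\ref{lem:real} on $D$. The first and third estimates in \eqref{eq:three} give the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
We first prove $(\mathrm H_2)$ with $\gamma=\gamma_1/2$. Put
\[
 \Lambda_0=C_0\lambda,\qquad R_i=\Lambda_i^B,\qquad \Lambda_{i+1}=R_i^{A+1}\qquad(0\le i\le2n),
\]
and $s=w^\gamma\sum_is_{\Lambda_i,R_i}$. Choose $B=B(n)\ge1$ large. Lemma~\ref{lem:step} then gives $\|s\|_2\le C/C_0$ for all large $C_0$. Put also
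\[
 s_*=k_{\Lambda_0}w^\gamma\one_{\{w\le3^{2n}R_{2n}\}} .
\]
By Lemma~\ref{lem:endpoints} and \eqref{eq:interp}, $\|s_*\|_2\le C\Lambda_0^C$.

For large $C_0$, the $2n+1$ intervals $(\Lambda_i/C_1,C_1R_i^A)$ are disjoint. For each $b\in\Omega$, one of them contains none of the $2n$ numbers $\tau_k(b)$. Hence there is $i(b)$ with $Q_{1/2}(b)\subset X(\Lambda_{i(b)},R_{i(b)})$.

Let $|z-a|_a\le\lambda$. If $b=z+t(a-z)$ with $0<t\le1$, then $B_b\supset tB_a$, so $|z-b|_b\le\lambda$. Put $b_0=a$. As long as $V(b_l)/V(z)>R_{i(b_l)}$, choose $b_{l+1}\in[b_l,z]$ with $V(b_{l+1})=V(b_l)/R_{i(b_l)}$. The process stops at some $b_m$.

Let $u_0=a$, and let $u_l\in Q_{1/2}(b_l)$ for $1\le l\le m$. Lemma~\ref{lem:basic} gives $|u_{l+1}-u_l|_{u_l}\le5\lambda$ and $|z-u_m|_{u_m}\le5\lambda$. It also shows that $w(u_{l+1},u_l)/R_{i(b_l)}$ lies in $[3^{-2n},3^{2n}]$. Therefore
\[
 s(u_{l+1},u_l)\ge\frac{w(u_{l+1},u_l)^\gamma}{V(u_l)},\qquad
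 s_*(z,u_m)=\frac{w(z,u_m)^\gamma}{V(u_m)} .
\]
Multiply these relations and integrate in $u_1,\dots,u_m$. The factors $w$ telescope, and $\int_{Q_{1/2}(b)}dv/V\ge c$. We obtain
\[
 k_\lambda w^\gamma\le\sum_{m\ge0}c^{-m}\,s_*\circ s^{\circ m},
\]
where $c$ depends only on $n$. Fix $C_0$ so large that $\|s\|_2\le c/2$. This proves $(\mathrm H_2)$.

Now apply \eqref{eq:interp} and Lemma~\ref{lem:endpoints}. Interpolation between $L^1$ and $L^2$ gives $(\mathrm H_t)$ for $1\le t\le2$. Interpolation between $L^2$ and $L^\infty$ gives it for $2<t<2+2\gamma/(3n)$. If $n\le2$ or $\Omega$ has finite type, interpolate the $L^1$ bound with the bound for $\|k_\lambda w^{-\varepsilon}\|_\infty$, taking $\varepsilon$ small.
\end{proof}

\section{Diagonal ideals and Carleson embeddings}\label{sec:carleson}

\subsection{The upper estimate}

The following lemma puts the Taylor expansion of \cite[Lemma~3.2]{DX} in a form that applies to every ideal.

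\begin{lemma}\label{lem:upper}
Let $1\le p,q<\infty$. Let $\mu_j$ be a finite positive measure on $Q_j$, and put $b_j=\mu_j(Q_j)^{1/q}V_j^{-1/p}$. The restriction map $J:A^p\to(\bigoplus_jL^q(\mu_j))_{\ell^q}$ satisfies $\|J\|_\A\le C_\A\|D_b\|_\A$ for every quasi-Banach operator ideal $\A$.
\end{lemma}

\begin{proof}
Give the homogeneous polynomials of degree $m$ in $z-a_j$ the supremum norm on $Q_{3/4}(a_j)$. Choose an Auerbach basis $(p_{j,m,i})$, where $1\le i\le\binom{m+n-1}{n-1}$. Then $|p_{j,m,i}|\le(2/3)^m$ on $Q_j$. By Cauchy's formula on complex lines,
\[
 g=\sum_{m,i}\ell_{j,m,i}(g)\,p_{j,m,i}\quad\text{on }Q_j,\qquad
 |\ell_{j,m,i}(g)|\le\sup_{Q_{3/4}(a_j)}|g| .
\]
By \eqref{eq:submean}, the maps $X_{m,i}g=(V_j^{1/p}\ell_{j,m,i}(g))_j$ are uniformly bounded from $A^p$ to $\ell^p$. Put $Y_{m,i}c=(c_j\mu_j(Q_j)^{-1/q}p_{j,m,i})_j$, with a zero entry when $\mu_j=0$. This map on $\ell^q$ has norm at most $(2/3)^m$. If $D_b\in\A$, the series $\sum_{m,i}Y_{m,i}D_bX_{m,i}$ converges in $\A$. Pointwise convergence on each $Q_j$ identifies its sum with $J$.
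\end{proof}

\subsection{The lower estimate}

Suppose that $(\mathrm H_t)$ holds. Then, for some $\gamma>0$ and all sufficiently large $N$ in \eqref{eq:peak},
\begin{equation}\label{eq:discrete}
 \Bigl\|\sum_j|c_j|V_j^{-1/t}|e_j|\,\Delta(a_j,\cdot)^\gamma\Bigr\|_{L^t}\lesssim\|c\|_{\ell^t}.
\end{equation}
Indeed, let $\gamma/2$ be the exponent in $(\mathrm H_t)$. By \eqref{eq:peak}, \eqref{eq:Delta-upper}, and Lemma~\ref{lem:basic},
\[
 |e_j(z)|\Delta(a_j,z)^\gamma\lesssim\sum_{\lambda=1,2,4,\dots}\lambda^{(n+1)\gamma-N}
 \int_{Q_{1/80}(a_j)}(k_{4\lambda}w^{\gamma/2})(z,a)\,dv(a).
\]
Apply $(\mathrm H_t)$ to the function $\sum_j|c_j|V_j^{-1/t}\one_{Q_{1/80}(a_j)}$.

Call a family $\sigma=(\sigma_j)$ \emph{admissible} if each $\sigma_j$ is a complex measure on $Q_j$ with total mass $1$ and total variation at most $2$. Put
\[
 S_\sigma g=\Bigl(V_j^{1/p}\int g\,d\sigma_j\Bigr)_j .
\]
The map $S_\sigma:A^p\to\ell^p$ is bounded by \eqref{eq:submean}. By \eqref{eq:peak},
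\begin{equation}\label{eq:near-one}
 \Bigl|\int e_j\,d\sigma_j-1\Bigr|\le\tfrac14 .
\end{equation}

\begin{proposition}\label{prop:lower}
Let $1\le p,q,r<\infty$. Let $\sigma$ be admissible, and let $b\ge0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $(\mathrm H_p)$ holds, then $\|D_b\|_\A\le C_\A\|D_bS_\sigma\|_\A$ for every quasi-Banach operator ideal $\A$.
\item If $p\ge2$, $r\ge\min\{q,2\}$, and $(\mathrm H_{p/2})$ holds, then $\pi_r(D_b)\lesssim\pi_r(D_bS_\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be a large constant, fixed below. By \eqref{eq:growth}, the lattice splits into at most $CR^{4n}$ classes in which distinct points satisfy $\Delta(a_j,a_k)>R$. It suffices to treat $b$ supported in one class $\mathcal J$. For distinct $j,k\in\mathcal J$,
\begin{equation}\label{eq:far}
 \Delta(a_j,\cdot)\le C\quad\text{and}\quad\Delta(a_k,\cdot)\ge cR\qquad\text{on }Q_j^* .
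\end{equation}
Put $u_j=V_j^{-1/p}e_j$ and $Tc=\sum_{j\in\mathcal J}c_ju_j$.

(i) By \eqref{eq:discrete} with $t=p$, the map $T:\ell^p(\mathcal J)\to A^p$ is bounded. Let $F$ be the function inside the norm in \eqref{eq:discrete}. On $Q_j^*$, \eqref{eq:far} gives $|Tc-c_ju_j|\lesssim R^{-\gamma}F$. By \eqref{eq:submean} and \eqref{eq:near-one}, the operator $W=\one_{\mathcal J}S_\sigma T$ on $\ell^p(\mathcal J)$ satisfies
\[
 \|W-I\|\le\tfrac14+CR^{-\gamma}\le\tfrac12
\]
for large $R$. Hence $D_b=D_bS_\sigma TW^{-1}\one_{\mathcal J}$.

(ii) Put $\kappa=\min\{q,r\}$. By \eqref{eq:garling}, it suffices to prove $\|b\|_\kappa\lesssim\pi_r(D_bS_\sigma)$ for finitely supported $b$. The proof has three steps.

\emph{Step 1: removal of rapid oscillation.} Put $A=4n+1$. Call $k$ a peak if $b_k>0$ and $b_l\le b_k\Delta(a_l,a_k)^A$ for all $l$. Given $j$ with $b_j>0$, choose $k$ maximizing $b_k\Delta(a_j,a_k)^{-A}$. Then $b_j\le b_k\Delta(a_j,a_k)^{-A}$. The triangle inequality for $\log\Delta$ shows that $k$ is a peak. By \eqref{eq:growth},
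\[
 \sum_jb_j^\kappa\lesssim\sum_{k\text{ peak}}b_k^\kappa .
\]
So we may keep only the peaks. Let $\mathcal J_m$ be the set of peaks with $2^m\le b_j<2^{m+1}$.

\emph{Step 2: an operator from $\ell^2$ to $A^p$.} For integers $s\ge0$, put
\[
 T_sc=\sum_jc_ju_j\one_{\{2^s\le\Delta(a_j,\cdot)<2^{s+1}\}} .
\]
Let $\delta_j$ be the coordinate vectors. Since $|e_j|^2\lesssim|e_j|$, \eqref{eq:discrete} with $t=p/2$ gives
\begin{equation}\label{eq:square}
 \int_\Omega\Bigl(\sum_{j\in\mathcal J_m}|T_s\delta_j|^2\Bigr)^{p/2}dv\lesssim2^{-\gamma sp/2}\,\#\mathcal J_m .
\end{equation}
We now use the greedy selection behind the classical bound of approximation numbers by $(p,2)$-summing norms \cite[Section~2.7]{Pi87}. Put $\eta_s=C_3 2^{-\gamma s/4}$. Choose a maximal orthonormal family $x_1,\dots,x_k$ in $\ell^2(\mathcal J_m)$ with $\|T_sx_i\|_p>\eta_s$. On its orthogonal complement, $\|T_s\|\le\eta_s$. Since $p\ge2$, Bessel's inequality at each point and \eqref{eq:square} give
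\[
 k\eta_s^p\le\int_\Omega\Bigl(\sum_i|T_sx_i|^2\Bigr)^{p/2}dv\lesssim2^{-\gamma sp/2}\,\#\mathcal J_m .
\]
Let $H_m\subset\ell^2(\mathcal J_m)$ be the intersection of these complements over all $s$. If $C_3$ is large, then $\dim H_m\ge\frac34\#\mathcal J_m$. The choice of $C_3$ does not depend on $R$. Let $\mathsf E$ be the orthogonal projection onto $\bigoplus_mH_m$.

Suppose that $T_s\delta_j$ and $T_s\delta_k$ are both nonzero at some point, where $j\in\mathcal J_m$ and $k\in\mathcal J_{m'}$. Then $\Delta(a_j,a_k)\le4^{s+1}$. Both indices are peaks, so $|m-m'|\lesssim s+1$. Thus at each point at most $C(s+1)$ levels contribute to $T_s$. Using $p\ge2$ again, we obtain
\begin{equation}\label{eq:pieces}
 \|T_s\mathsf Ec\|_p\lesssim(s+1)\eta_s\Bigl(\sum_m\|c\one_{\mathcal J_m}\|_2^p\Bigr)^{1/p}\le(s+1)\eta_s\|c\|_2 .
\end{equation}
Summation over $s$ shows that $U=T\mathsf E:\ell^2\to A^p$ has norm at most $C$.

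\emph{Step 3: the diagonal.} For a peak $j$, put $d_j=(S_\sigma U\delta_j)_j$. Write $U\delta_j=\mathsf E_{jj}u_j+h_j$, where $h_j$ is holomorphic. Let $s_0$ be a large integer. If $R$ is large enough, \eqref{eq:far} shows that
\[
 h_j=\sum_{s\ge s_0}T_s\mathsf E\delta_j\qquad\text{on }Q_j^* .
\]
By \eqref{eq:submean} and \eqref{eq:pieces}, we can fix $s_0$, and then $R$, so that $|(S_\sigma h_j)_j|\le\frac14$. With \eqref{eq:near-one}, this gives $|d_j|\ge\frac34\mathsf E_{jj}-\frac14$. Since $\sum_{j\in\mathcal J_m}\mathsf E_{jj}=\dim H_m$, the average of $|d_j|$ over $\mathcal J_m$ is at least $\frac14$. Jensen's inequality on each level yields $\|bd\|_\kappa\gtrsim\|b\|_\kappa$. Finally, \eqref{eq:garling} with source exponent $2$ and diagonal extraction give
\[
 \|bd\|_\kappa\lesssim\pi_r(D_{bd}:\ell^2\to\ell^q)\le\pi_r(D_bS_\sigma U)\lesssim\pi_r(D_bS_\sigma). \qedhere
\]
\end{proof}

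\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:ideals}]
Choose a Borel partition of $\Omega$ into sets $E_j\subset Q_j$. Take $\mu_j=\mu|_{Q_j}$ in Lemma~\ref{lem:upper}. Then $J_\mu$ is the composition of $J$ with the contraction $(g_j)\mapsto\sum_jg_j\one_{E_j}$. Thus $\|J_\mu\|_\A\lesssim\|D_{\beta(\mu)}\|_\A$ for all exponents.

Conversely, let $\sigma_j=\mu_j/\mu(Q_j)$. If $\mu(Q_j)=0$, take any probability measure on $Q_j$. Put $\Phi u=(\mu(Q_j)^{1/q}\int u\,d\sigma_j)_j$, with a zero entry in that case. By Jensen's inequality and bounded overlap, $\Phi:L^q(\mu)\to\ell^q$ is bounded. Moreover,
\[
 \Phi J_\mu=D_{\beta(\mu)}S_\sigma .
\]
Apply Theorem~\ref{thm:hardy} and Proposition~\ref{prop:lower}. Part (i) proves Theorem~\ref{thm:ideals}, for all $p<t_n$ and for all $p$ on domains of finite type. Part (ii) proves the rest of Theorem~\ref{thm:main}, for all $2\le p<2t_n$.
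\end{proof}

\section{Big Hankel operators}\label{sec:hankel}

For a $(0,1)$-form $\alpha$, put $|\alpha(z)|_\Omega=\sup_{\zeta\in B_z}|\alpha_z(\overline\zeta)|$. By \eqref{eq:two-angles} and \eqref{eq:barrier}, the Levi form of the barrier is comparable to $|\cdot|_z^2$, and $|\bar\partial\phi|_\Omega\lesssim1$. The Donnelly--Fefferman estimate, in the form recalled in \cite[Section~2]{Zi}, therefore gives the following. If $\varphi$ is plurisubharmonic and $\bar\partial\alpha=0$, then $\bar\partial u=\alpha$ has a solution with
\begin{equation}\label{eq:DF}
 \int_\Omega|u|^2e^{-\varphi}dv\le C_n\int_\Omega|\alpha|_\Omega^2e^{-\varphi}dv,
\end{equation}
provided that the right side is finite.

The gluing below follows \cite{Zi,DX}. Passing from $L^2$ to $L^q$, $q<2$, by a plurisubharmonic weight is a familiar device; see \cite{BP}.

\begin{lemma}\label{lem:gluing}
Let $1\le q\le2$, or let $\Omega$ have finite type and $2<q<\infty$. For $u\in L^q_{\rm loc}(\Omega)$,
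\[
 \inf_{h\in\Hol(\Omega)}\|u-h\|_q^q\lesssim\sum_j\inf_{h\in\Hol(Q_j)}\|u-h\|_{L^q(Q_j)}^q .
\]
\end{lemma}

\begin{proof}
Choose $h_j\in\Hol(Q_j)$ so that $\varepsilon_j=\|u-h_j\|_{L^q(Q_j)}$ is at most twice the infimum. If the infimum is zero, it is attained. We may assume that $0<\sum\varepsilon_j^q<\infty$.

Take a smooth partition of unity $(\chi_j)$ with $\chi_j$ supported in $Q_{1/10}(a_j)$ and $|\bar\partial\chi_j|_\Omega\lesssim1$. It exists because the sets $Q_{1/20}(a_j)$ cover $\Omega$ and the $Q_j$ have bounded overlap. Put $u_1=\sum\chi_jh_j$. Then $\|u-u_1\|_q^q\lesssim\sum\varepsilon_j^q$.

If $z$ lies in the supports of $\chi_j$ and $\chi_k$, then $Q_{1/4}(z)\subset Q_j\cap Q_k$. The submean inequality gives $|h_j(z)-h_k(z)|\lesssim V(z)^{-1/q}(\varepsilon_j+\varepsilon_k)$. Since $\sum\bar\partial\chi_j=0$, the form $\alpha=\bar\partial u_1$ satisfies
\[
 |\alpha|_\Omega^q\lesssim\Psi:=\sum_j\varepsilon_j^qV_j^{-1}|e_j| ,
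 \qquad \int_\Omega\Psi\,dv\lesssim\sum_j\varepsilon_j^q .
\]
Here we used \eqref{eq:peak}. The series converges locally uniformly, so $\log\Psi$ is plurisubharmonic.

For $q\le2$, apply \eqref{eq:DF} with $e^{\varphi}=\Psi^{(2-q)/q}$. It gives a solution $u_2$ of $\bar\partial u_2=\alpha$. By H\"older's inequality,
\[
 \int|u_2|^q\le\Bigl(\int|u_2|^2\Psi^{-(2-q)/q}\Bigr)^{q/2}\Bigl(\int\Psi\Bigr)^{1-q/2}\lesssim\int\Psi .
\]
On a domain of finite type, Ahn's estimate \cite{Ahn}, in the form of \cite[Proposition~4.3]{DX}, gives a solution with $\|u_2\|_q\lesssim\||\alpha|_\Omega\|_q$ for $1<q<\infty$. In both cases, take $h=u_1-u_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hankel}]
Let $\varepsilon_j=V_j^{1/p}G_j(f)$, and choose $h_j\in\Hol(Q_j)$ with $\|f-h_j\|_{L^q(Q_j)}\le2\varepsilon_j$. Put $d\mu_j=|f-h_j|^qdv$ on $Q_j$. Lemma~\ref{lem:gluing} gives
\[
 \|\mathcal H_fg\|^q\lesssim\sum_j\|g\|_{L^q(\mu_j)}^q,\qquad g\in A^p .
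\]
Lemma~\ref{lem:upper} now yields $\pi_r(\mathcal H_f)\lesssim\pi_r(D_{G(f)})$.

For the converse, let $\varepsilon_j>0$. By Hahn--Banach, there is $\psi_j\in L^{q'}(Q_j)$ of norm one that annihilates $A^q(Q_j)$ and satisfies $\int f\psi_j\,dv=\varepsilon_j$. Put $d\sigma_j=\varepsilon_j^{-1}(f-h_j)\psi_j\,dv$. If $\varepsilon_j=0$, put $\psi_j=0$ and let $\sigma_j$ be any probability measure on $Q_j$. The family $\sigma$ is admissible. The map $\Phi[u]=(\int u\psi_j\,dv)_j$ is well defined and bounded from $L^q/A^q$ to $\ell^q$. Since $\int h_jg\psi_j\,dv=0$ for $g\in A^p$,
\[
 \Phi\mathcal H_f=D_{G(f)}S_\sigma .
\]
Theorem~\ref{thm:hardy} and Proposition~\ref{prop:lower} give the lower estimate.

Finally, suppose that $P$ is bounded on $L^q$. Then $\|(I-P)u\|_q\asymp\|[u]\|$ for $u\in L^q$. So $H_f$ and $\mathcal H_f$ satisfy equivalent summing inequalities on a dense domain of $H_f$. It remains to identify a bounded extension of $\mathcal H_f$ from that domain. Suppose that $g_k\to g$ in $A^p$ and $fg_k-F_k\to u$ in $L^q$, with $F_k$ holomorphic. Since $fg_k\to fg$ in $L^q_{\rm loc}$, the $F_k$ converge locally to a holomorphic function. Hence $[fg]=[u]$.
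\end{proof}

\section{Model domains and sharpness}\label{sec:model}

Let $n\ge3$. Write $z=(z_1,z')=x+iy$, and put
\[
 \Gamma=\{y\in\R^n:y_1>|y'|\},\qquad \mathcal T=\R^n+i\Gamma,\qquad
 \lambda_\pm(y)=y_1\pm|y'|,\qquad \mathbf e=(1,0,\dots,0).
\]
In the tube $\mathcal T$, the body $B_z$ lies between $\frac12(M_y+iM_y)$ and $M_y+iM_y$, where $M_y$ is the Macbeath region of $\Gamma$. Homogeneity of the cone gives
\[
 |M_y|=c(\lambda_+\lambda_-)^{n/2},\qquad V(z)=c(\lambda_+\lambda_-)^n .
\]
We build a smooth domain that has $\mathcal T$ as an affine limit, in the spirit of Frankel's rescaling method \cite{Fr}. The obstruction in part (i) is a quantitative form of the gap in the Wallach set of the cone \cite{FK}.

\subsection{The domain}

Let $\psi_0$ be smooth and convex, zero on $(-\infty,1]$, and of slope one on $[2,\infty)$. Put $s_k=2^{-k^2}$ and
\[
 \psi(t)=\sum_{k\ge1}s_k^{k+1}\psi_0(t/s_k),\qquad
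 \Omega=\{z:y_1>\psi(|y'|)+\psi_0(|z|^2)\}.
\]
The series converges locally uniformly with all derivatives. Its sum is convex, nondecreasing, and flat at $0$. Thus $\Omega$ is a nonempty bounded sublevel set of a smooth convex function. Its boundary is therefore smooth.

Put $\rho_k=(s_ks_{k-1})^{1/2}$. Then $\rho_k/s_k\to\infty$ and $\rho_k/s_{k-1}\to0$. Hence $\psi(\rho_kt)/(s_k^k\rho_k)\to t$ locally uniformly on $[0,\infty)$. Consequently the domains
\[
 \Omega_k=\{z:(s_k^k\rho_kz_1,\rho_kz')\in\Omega\}
\]
converge to $\mathcal T$. Each compact subset of $\mathcal T$ eventually lies in $\Omega_k$, and the bodies $B_z$ of $\Omega_k$ converge to those of $\mathcal T$.

\subsection{Failure of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By \eqref{eq:garling}, $\dideal=\ell^\kappa$. Here $\kappa=\min\{q,2\}$ in (i), and $\kappa=r$ in (ii) when $q>r$. It suffices to disprove the inequality
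\begin{equation}\label{eq:false}
 \|\beta(\mu)\|_\kappa\le C\pi_r(J_\mu)\qquad(\mu\text{ finitely supported}).
\end{equation}
Indeed, we can then choose $\mu_k$ with $\pi_r(J_{\mu_k})\le2^{-k}$ and $\|\beta(\mu_k)\|_\kappa\ge k$. Testing on the constant function shows that $\mu=\sum\mu_k$ is finite. We have $\pi_r(J_\mu)\le1$, while $\beta(\mu)\notin\ell^\kappa$. So assume \eqref{eq:false}. The constants below may depend on its constant.

\emph{Test functions.} For large $R$, put
\begin{align*}
 Z&=\{x+iy:|x|\le R,\ 1\le\lambda_-\le2,\ R\le\lambda_+\le2R\},\\
 Y&=\{y:\tfrac12\le\lambda_-\le3,\ \tfrac R2\le\lambda_+\le3R\}.
\end{align*}
Then $|Z|\asymp R^{2n-1}$, $|Y|\asymp R^{n-1}$, and $V\asymp R^n$ on $Z$. Choose a maximal set $W\subset Z$ for which the sets $Q_{1/8}(w)$, formed in $\mathcal T$, are disjoint. The sets $Q_{1/2}(w)$ cover $Z$, so $\#W\gtrsim R^{n-1}$. Both $\lambda_\pm$ increase in the order defined by $\Gamma$. Hence
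\[
 Q_{1/8}(w)\subset\{x+iy:|x|\le CR,\ y\in Y\},\qquad w\in W .
\]

The inequality \eqref{eq:false} is affinely invariant, so it holds on $\Omega_k$ with the image lattice. For large $k$, each cell $Q_j$ of that lattice contains boundedly many points of $W$. Take $\mu=\sum_{w\in W}V(w)^{q/p}\delta_w$ on $\Omega_k$. Then $\|\beta(\mu)\|_\kappa\gtrsim(\#W)^{1/\kappa}$. Point evaluation at $z$ has norm at most $V(z)^{-1/p}$ on $A^p$. The definition of $\pi_r$ therefore gives finitely many $f_l\in\Hol(\Omega_k)$ with
\begin{equation}\label{eq:tests}
 \sum_l|f_l|^r\le V^{-r/p},\qquad
 \sum_l\Bigl(\sum_{w\in W}|f_l(w)|^q\Bigr)^{r/q}\gtrsim R^{-nr/p}(\#W)^{r/\kappa}.
\end{equation}

Fix independent real linear forms $\ell_1,\dots,\ell_n$ that are positive on $\Gamma$, and put $\chi(z)=\prod_m(1-i\ell_m(z)/R)^{-2}$. Then $|\chi|\gtrsim1$ on each $Q_{1/8}(w)$. Also $\int|\chi(x+iy)|^rdx\lesssim R^n$ for $y\in\Gamma$.

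\emph{Proof of \textup{(i)}.} Put $s=2n/p$, so that $s<(n-2)/2$. For every $q$, \eqref{eq:tests} and the comparison of the $\ell^q$ and $\ell^2$ norms on $W$ give
\[
 \sum_l\sum_{w\in W}|f_l(w)|^2\gtrsim R^{-s}\#W .
\]
Project the vector $(f_l)$ orthogonally onto the span of its values on $W$. This reduces the number of functions to at most $\#W$ and preserves both bounds. Let $k\to\infty$. By Montel's theorem, we obtain functions $f_l\in\Hol(\mathcal T)$ with the same two bounds. Put
\[
 I(y)=R^{-n}\sum_l\int_{\R^n}|f_l\chi|^2(x+iy)\,dx\lesssim(\lambda_+\lambda_-)^{-s}.
\]
The submean inequality on the disjoint sets $Q_{1/8}(w)$ gives
\begin{equation}\label{eq:I-lower}
 \frac1{|Y|}\int_YI(y)\,dy\gtrsim R^{-s}.
\end{equation}
Apply the Paley--Wiener theorem for tubes \cite[Chapter~III, Theorem~3.1]{SW} to the translates of $f_l\chi$ by points of $i\Gamma$. It gives a positive measure $m$ on $\overline\Gamma$ with
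\[
 I(y)=\int e^{-2y\cdot\xi}\,dm(\xi).
\]

Let $L\ge1$ and $y\in Y$. The region $\xi_1\le1/L$ contributes at most $e^2I(y+L\mathbf e)\lesssim(LR)^{-s}$. For the other region, write $y=\lambda_-\mathbf e+|y'|(1,\omega)$ with $\omega\in S^{n-2}$. Then $|y'|\ge R/8$. Write $\xi'=|\xi'|\omega'$ with $\omega'\in S^{n-2}$. Since $|\xi'|\le\xi_1$,
\[
 y\cdot\xi\ge\tfrac12\xi_1+\tfrac1{16}R\xi_1(1+\omega\cdot\omega').
\]
The mean of $e^{-t(1+\omega\cdot\omega')}$ over $\omega\in S^{n-2}$ is at most $Ct^{-(n-2)/2}$. The set $Y$ is invariant under rotations of $y'$. So the region $\xi_1>1/L$ contributes at most $C(L/R)^{(n-2)/2}I(\mathbf e/2)$ to the mean over $Y$. Since $I(\mathbf e/2)\lesssim1$, \eqref{eq:I-lower} gives
\[
 R^{-s}\lesssim(LR)^{-s}+(L/R)^{(n-2)/2}.
\]
Fix $L$ large and let $R\to\infty$. This is a contradiction.

\emph{Proof of \textup{(ii)}.} Assign each $l$ to a point $w\in W$ at which $|f_l|$ is largest on $W$. Let $K_w$ be the sum of $|f_l|^r$ over the indices assigned to $w$. By \eqref{eq:tests},
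\[
 \sum_wK_w\le V^{-r/p},\qquad \sum_wK_w(w)\gtrsim R^{-nr/p}(\#W)^{1-r/q}.
\]
Each $K_w^{1/r}$ is the norm of an $\ell^r$-valued holomorphic map. These maps are locally bounded uniformly in $k$, so the functions $K_w$ are equicontinuous on compact sets. Let $k\to\infty$ along a subsequence. We obtain continuous functions $K_w$ on $\mathcal T$ with the same bounds, such that $K_w|\chi|^r$ is plurisubharmonic.

Put $I_w(y)=\int(K_w|\chi|^r)(x+iy)\,dx$. As a function on $\mathcal T$, it is plurisubharmonic and independent of $x$. Hence it is convex. It is bounded on $\mathbf e/2+\overline\Gamma$, so it is at most $I_w(\mathbf e/2)$ there. This set contains $Y$. The imaginary parts of the points of $Q_{1/8}(w)$ fill a set of volume at most $CR^{n/2}$. The submean inequality therefore gives
\[
 \sum_wK_w(w)\lesssim R^{-n}R^{n/2}\sum_wI_w(\mathbf e/2)\lesssim R^{n/2}.
\]
Since $r/p=1/(p-1)$, letting $R\to\infty$ yields
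\[
 (n-1)\Bigl(1-\frac rq\Bigr)\le\frac n2+\frac n{p-1}.
\]
If $p>3+4/(n-2)$, this is false for all large $q$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ahn} H.~Ahn, Weighted $L^p$ estimates for the $\overline\partial$-equation on convex domains of finite type, \emph{Publ. Mat.} \textbf{48} (2004), 139--157.

\bibitem{BBGR} D.~B\'ekoll\'e, A.~Bonami, G.~Garrig\'os, and F.~Ricci, Littlewood--Paley decompositions related to symmetric cones and Bergman projections in tube domains, \emph{Proc. London Math. Soc.} \textbf{89} (2004), 317--360.

\bibitem{BP} B.~Berndtsson and M.~P\u aun, Bergman kernels and subadjunction, preprint, arXiv:1002.4145.

\bibitem{DJT} J.~Diestel, H.~Jarchow, and A.~Tonge, \emph{Absolutely Summing Operators}, Cambridge University Press, 1995.

\bibitem{DX} J.~Dong and C.~Xu, Absolutely summing operators on Bergman spaces over convex domains of finite type, arXiv preprint, September 2026.

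\bibitem{FHWZ} Z.~Fan, B.~He, X.~Wang, and Z.~Zeng, Absolute summability from diagonal operators to Carleson embeddings and Hankel operators, preprint, arXiv:2511.22165.

\bibitem{FK} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem{Fr} S.~Frankel, Complex geometry of convex domains that cover varieties, \emph{Acta Math.} \textbf{163} (1989), 109--149.

\bibitem{Ga} D.~J.~H. Garling, Diagonal mappings between sequence spaces, \emph{Studia Math.} \textbf{51} (1974), 129--138.

\bibitem{HJLL} B.~He, J.~Jreis, P.~Lef\`evre, and Z.~Lou, Absolutely summing Carleson embeddings on Bergman spaces, \emph{Adv. Math.} \textbf{439} (2024), Paper No.~109495.

\bibitem{HP} J.~Higes and I.~Peng, Assouad--Nagata dimension of connected Lie groups, \emph{Math. Z.} \textbf{273} (2013), 283--302.

\bibitem{LRP} P.~Lef\`evre and L.~Rodr\'iguez-Piazza, Absolutely summing Carleson embeddings on Hardy spaces, \emph{Adv. Math.} \textbf{340} (2018), 528--587.

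\bibitem{LLW} M.~Li, J.~Long, and L.~Wang, A note for Carleson measure on bounded $\C$-convex domains, preprint, arXiv:2512.15158.

\bibitem{McN} J.~D. McNeal, Estimates on the Bergman kernels of convex domains, \emph{Adv. Math.} \textbf{109} (1994), 108--139.

\bibitem{NS} C.~Nana and B.~F. Sehba, Carleson embeddings and two operators on Bergman spaces of tube domains over symmetric cones, arXiv:1408.3072.

\bibitem{NN} Yu.~Nesterov and A.~Nemirovskii, \emph{Interior-Point Polynomial Algorithms in Convex Programming}, SIAM, 1994.

\bibitem{NP} N.~Nikolov and P.~Pflug, Estimates for the Bergman kernel and metric of convex domains in $\C^n$, \emph{Ann. Polon. Math.} \textbf{81} (2003), 73--78.

\bibitem{Pi80} A.~Pietsch, \emph{Operator Ideals}, North-Holland, 1980.

\bibitem{Pi87} A.~Pietsch, \emph{Eigenvalues and $s$-Numbers}, Cambridge University Press, 1987.

\bibitem{SW} E.~M. Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

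\bibitem{Th} P.~T. Thuc, A remark on Carleson measures of domains in $\C^n$, arXiv:2009.09252.

\bibitem{Zi} A.~Zimmer, Hankel operators on domains with bounded intrinsic geometry, \emph{J. Geom. Anal.} \textbf{33} (2023), Paper No.~176.

\end{thebibliography}
\end{document}
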